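\documentclass{amsart}
\usepackage{amssymb, enumerate}
\numberwithin{equation}{section}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\Hb{\overline{\mathcal{H}}}
\newcommand\Mb{\overline{\mathcal{M}}}
\newcommand\Tb{\overline{\mathcal{T}}}
\newcommand\pic{\operatorname{Pic}}
\newcommand\spec{\operatorname{Spec}}
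\newcommand\half{\lfloor g/2\rfloor}

\begin{document}

\title{Picard groups of stacks of stable trigonal and $d$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study line bundles on the closure in $\Mb_g$ of the stack of trigonal curves. For $g\geq 5$, in characteristic different from $2$ and $3$, we show that the integral Picard group of its normalization is freely generated by $\lambda,\delta_0,\dots,\delta_{\half}$. Over $\CC$ we prove the same for the $d$-gonal locus, for every $d\geq3$. We also give a presentation of the integral Picard group of the stack of admissible triple covers. The proofs combine the known results on smooth covers with an analysis of the families of admissible covers whose stable model is constant.
\end{abstract}

\maketitle

\section{Introduction}

When a stack of smooth curves is compactified by stable curves, its Picard group acquires new generators, and one wants to know which. For the stack of all complex curves of genus $g\geq3$ the answer is due to Arbarello and Cornalba (\cite{AC87}): $\pic\Mb_g$ is freely generated by the Hodge class $\lambda$ and the boundary classes $\delta_0,\dots,\delta_{\half}$. A special locus may carry many more line bundles. For example, the Picard group of the stack of smooth hyperelliptic curves was computed by Arsie and Vistoli (\cite{AV}), and Cornalba deduced that the Picard group of its closure is free of rank $g$ (\cite{Co}).

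The next case is the stack $\cT_g$ of smooth triple covers of a conic, which for $g\geq5$ is the trigonal locus in $\cM_g$. Bolognesi and Vistoli (\cite{BV}) presented it as a quotient stack. They proved that for $g\geq3$ its Picard group is $\ZZ$, $\ZZ\oplus\ZZ/3\ZZ$ or $\ZZ\oplus\ZZ/9\ZZ$, according to the class of $g$ modulo $9$, and they raised the problem of treating the closure $\Tb_g\subseteq\Mb_g$. Canning and Larson (\cite{CL}) corrected the case $g=2$, gave explicit generators, and obtained the analogous results for smooth covers of degree $4$ and $5$. Divisor classes on $\Tb_g$ with rational coefficients had been studied by Stankova-Frenkel (\cite{St}); in her description each component of the boundary is an independent generator.

In this paper we study line bundles on the closure, with integral coefficients. There are far fewer of them than of divisor classes.

\begin{theorem}\label{thm:trigonal}
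Let $k$ be a field of characteristic different from $2$ and $3$, and assume $g\geq5$. The Picard group of the normalization of $\Tb_g$ over $k$ is freely generated by $\lambda,\delta_0,\dots,\delta_{\half}$.
\end{theorem}

This is the first case of a statement of Lefschetz type for the whole gonality stratification. Let $\Mb^1_{g,d}$ be the closure of the $d$-gonal locus. It differs from $\Mb_g$ exactly when $2d\leq g+1$.

\begin{theorem}\label{thm:gonal}
Over $\CC$, for $3\leq d\leq (g+1)/2$, pullback is an isomorphism from $\pic\Mb_g$ onto the Picard group of the normalization of $\Mb^1_{g,d}$.
\end{theorem}

By Cornalba's theorem the hypothesis $d\geq3$ is necessary. The proof of Theorem~\ref{thm:gonal} uses the vanishing of the rational Picard group of the stack of smooth simple covers (Theorem~\ref{thm:rank}). This is due to Deopurkar and Patel for $d\leq5$ (\cite{DP}); for $d\geq6$ we rely on the preprints of Landesman and Levy (\cite{LL}, for large $g$) and of Wen (\cite{We}, for all $g$).

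On the way we compute the Picard group of a smooth compactification, the stack $\Hb_{3,g}$ of twisted admissible triple covers with unordered branch points. The target of a general cover in a boundary divisor $D$ has two components. Let $j(D)$ be the smaller of the numbers of branch points that they carry, and $m(D)$ the order of the monodromy at the node. Set $\epsilon=1$ if $g$ is even, $\epsilon=2$ if $g$ is odd.

\begin{theorem}\label{thm:admissible}
Let $k$ be as above, and assume $g\geq3$. Then $\pic\Hb_{3,g}$ is generated by the irreducible boundary divisors and two classes $\theta$, $\zeta$, subject only to the relations
\[
3\theta=\sum_{m(D)=3}D,\qquad \frac{8g+12}{\epsilon}\,\zeta=\sum_D m(D)\,j(D)\bigl(j(D)-1\bigr)D .
\]
It is isomorphic to $\ZZ^{3g+2\half+2}\oplus\ZZ/2\ZZ$.
\end{theorem}

For the closures themselves we obtain the following.

\begin{corollary}\label{cor:closure}
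Let $X$ be $\Tb_g$ or $\Mb^1_{g,d}$, under the hypotheses of Theorem~\ref{thm:trigonal} or~\ref{thm:gonal}.
\begin{enumeratea}
\item $\pic X$ is the direct sum of the free group on $\lambda,\delta_0,\dots,\delta_{\half}$ and of the group $K$ of numerically trivial line bundles. The latter are precisely those that become trivial on the normalization.
\item A class in $\pic\cT_g$ extends to $\Tb_g$ if and only if it is a multiple of $\lambda$. The cokernel of $\pic\Tb_g\to\pic\cT_g$ is cyclic of order $(g-3)/\epsilon$, and no nonzero torsion class extends.
\end{enumeratea}
\end{corollary}

We do not know whether $K=0$. This depends on the structure of $X$ along its non-normal locus, which our method does not see.

We use two main tools.
\begin{itemize}
\item The classical intersection numbers of the boundary of $\overline{M}_{0,b}$ with the curves on which a single cross ratio varies (see \cite{GKM}). We lift these to families of covers with constant stable model, and obtain linear conditions on the line bundles that descend to the gonality locus.
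\item The classification of simple covers of a disk, and the description of their liftable braids (\cite{Kl,MP}).
\end{itemize}

\subsection*{Description of contents}
Section~\ref{sec:def} introduces the stacks, and Section~\ref{sec:words} a notation for their boundary divisors. Theorem~\ref{thm:admissible} is proved in Section~\ref{sec:adm}.

Section~\ref{sec:contracted} contains the linear conditions. In Section~\ref{sec:trig} we solve them for $d=3$ and prove Theorem~\ref{thm:trigonal}. In Section~\ref{sec:gonal} we pass from $d-1$ to $d$, and finish the proofs.

\section{Definitions and preliminary results}\label{sec:def}

We fix $d\geq3$ and $g\geq3$, and set $b=2g+2d-2$. We work over $\CC$ unless a field $k$ is mentioned; in that case $d=3$, and the characteristic of $k$ is neither $2$ nor $3$.

Let $\cH_{d,g}$ be the stack of degree $d$ covers of a conic by a smooth connected curve of genus $g$, with $b$ distinct branch points. If we order the branch points, it has a compactification $\Hb^{\mathrm{ord}}_{d,g}$ by twisted covers (\cite{ACV}), which is the normalization of the Harris--Mumford stack of admissible covers. We set $\Hb_{d,g}=[\Hb^{\mathrm{ord}}_{d,g}/S_b]$. We need the following facts from \cite[Sections 3 and 4]{ACV}.

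The stack $\Hb_{d,g}$ is smooth, proper and Deligne--Mumford over $\ZZ[1/d!]$. The moduli space of $\Hb^{\mathrm{ord}}_{d,g}$ is finite over $\overline{M}_{0,b}$, and is a covering space over $M_{0,b}$. Consider a cover whose target has $r$ nodes, with smoothing parameters $z_1,\dots,z_r$ and monodromies of orders $m_1,\dots,m_r$. Then there are local coordinates $y_1,\dots,y_{b-3}$ on the stack with
\begin{equation}\label{eq:local}
z_i=y_i^{m_i}\qquad(1\leq i\leq r),
\end{equation}
and the boundary is $y_1\cdots y_r=0$. A node of the source with ramification index $e$ over the $i$-th node has smoothing parameter $y_i^{m_i/e}$, up to a unit.

Taking the stable model of the source defines a morphism $\pi\colon\Hb_{d,g}\to\Mb_g$. Let
\[
\Hb_{d,g}\xrightarrow{\ \rho\ }\cN_{d,g}\longrightarrow\Mb_g
\]
be its Stein factorization; that is, $\cN_{d,g}$ is the relative spectrum of $\pi_*\cO$. Since $\Hb_{d,g}$ is smooth and irreducible, $\cN_{d,g}$ is normal and irreducible. It is finite and representable over $\Mb_g$. We have $\rho_*\cO=\cO$, so $\rho^*$ is injective on Picard groups. A complete curve in $\Hb_{d,g}$ is \emph{contracted} if the stable model is constant along it. Line bundles coming from $\cN_{d,g}$ have degree $0$ on contracted curves.

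\begin{proposition}\label{prop:normalization}
If $2d\leq g+1$, then $\cN_{d,g}$ is the normalization of $\Mb^1_{g,d}$. For $d=3$ this also holds over $k$.
\end{proposition}

\begin{proof}
It is enough to see that $\cH_{d,g}\to\cM_g$ is birational onto its image. For $d=3$ it is a locally closed embedding, by \cite[Proposition~2.3]{BV}. Over $\CC$, a general $d$-gonal curve with $2d\leq g+1$ has only one $g^1_d$ (\cite{AC81}). Hence over a dense open subset of the image the morphism is bijective on isomorphism classes and on automorphism groups, which suffices in characteristic $0$.
\end{proof}

\section{Boundary divisors via transpositions}\label{sec:words}

The elements of $\{1,\dots,d\}$ will be called \emph{sheets}. A \emph{word} is a sequence of transpositions in $S_d$, its \emph{letters}. Its \emph{orbits} are the orbits on the sheets of the group generated by the letters. A \emph{factorization} is a word of length $b$ with product $1$ and a single orbit. Factorizations up to conjugation correspond to the points of $\cH_{d,g}$ with given branch points. The braid group acts on words by the Hurwitz moves $(p,q)\mapsto(pqp^{-1},p)$; words related by these moves are \emph{equivalent}.

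\begin{theorem}[\cite{Kl,MP}]\label{thm:words}\hfil
\begin{enumeratea}
\item Two words are equivalent if and only if they have the same product, the same orbits, and the same number of letters in each orbit.
\item A permutation of $e\geq2$ sheets with $c$ cycles is the product of a word of length $j$ that is transitive on these sheets if and only if $j\geq e+c-2$ and $j\equiv e+c\pmod 2$.
\item The stabilizer of a factorization in the braid group is generated by the powers of half-twists that it contains.
\end{enumeratea}
\end{theorem}

Cut a factorization into two words $A$ and $B$ of length at least $2$. Pinching a loop around the branch points of $A$ gives an irreducible boundary divisor $\Delta(A|B)=\Delta(B|A)$ of $\Hb_{d,g}$, and all boundary divisors arise in this way. The divisor is unchanged if we conjugate $AB$, or replace $A$ or $B$ by an equivalent word. We denote by $m(D)$ the order of the product of $A$, where $D=\Delta(A|B)$.

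We will always write a rational combination of boundary divisors in the form
\begin{equation}\label{eq:L}
L=\sum_D a(D)\,m(D)\,D,
\end{equation}
and call the $a(D)$ its \emph{coefficients}. We write $a(A|B)$ for $a(\Delta(A|B))$, or simply $a(A)$ when the rest of the factorization is understood. We set $a(A|B)=0$ if $A$ or $B$ has length at most $1$.

By Section~\ref{sec:def}, the coefficient of $\delta_i$ at $D$ is $\sum 1/e$. The sum is over the nodes of the source of a general cover in $D$ that map to a node of type $i$ of the stable model, and $e$ is the ramification index. By \cite{KKZ,GK}, the class $\lambda$ is rationally of the form \eqref{eq:L}, with
\begin{equation}\label{eq:lambda}
a(A|B)=\frac{j(b-j)}{8(b-1)}-\frac1{12}\Bigl(d-\sum_\nu\frac1{e_\nu}\Bigr),
\end{equation}
where $j$ is the length of $A$ and the $e_\nu$ are the lengths of the cycles of its product.

\subsection*{Words of length two}
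If $A=(12)(23)$ or $A=(12)(34)$, then $B$ has a single orbit. So each case gives one divisor; we call the coefficients $t$ and $s$ respectively. Suppose that $A=(12)(12)$. If $B$ has a single orbit we call the coefficient $u$. Otherwise $B$ has two orbits, of sizes $d_1$ and $d_2$, with $2g_i+2d_i-2$ letters in the $i$-th one, where $g_1+g_2=g$. We then call the coefficient $w(d_1,g_1)=w(d_2,g_2)$. Notice that $d_i=1$ forces $g_i=0$. The divisor with $(d_1,g_1)=(1,0)$ will be denoted by $E$.

\subsection*{Degree three}
For $d=3$, Theorem~\ref{thm:words} gives the following list of boundary divisors, in which $j$ is the length of $A$.
\[
\begin{array}{c|c|c|c|l}
 &\langle A\rangle&\langle B\rangle&m&\\ \hline
X_j&S_3&S_3&1&j\text{ even},\ 4\leq j\leq b-4\\
Y_j&S_3&S_3&2&j\text{ odd},\ 3\leq j\leq b-3\\
Z_j&S_3&S_3&3&j\text{ even},\ 2\leq j\leq b-2\\
W_j&\ZZ/2\ZZ&\ZZ/2\ZZ&1&j\text{ even},\ 2\leq j\leq b-2\\
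U_j&\ZZ/2\ZZ&S_3&1\text{ or }2&2\leq j\leq b-3
\end{array}
\]
In the first four rows $j$ and $b-j$ give the same divisor, and there are no other repetitions. Hence there are $3g+2\half+2$ divisors. We write $x_j$, $w_j$, $u_j$ for the coefficients at $X_j$, $W_j$, $U_j$; thus $u=u_2$ and $t=a(Z_2)$.

\section{The Picard group of the stack of admissible triple covers}\label{sec:adm}

In this section $d=3$, and we write $\cH$ and $\Hb$ for $\cH_{3,g}$ and $\Hb_{3,g}$. Set $N=(8g+12)/\epsilon=4(b-1)/\epsilon$.

Given a conic bundle $p\colon P\to S$ and a flat triple cover $f\colon C\to P$ of arithmetic genus $g$, let $\cE=(f_*\cO_C/\cO_P)^\vee$. Let $\alpha$ be the class of the line bundle
\[
p_*\bigl((\det\cE)^{\otimes\epsilon}\otimes\omega_{P/S}^{\otimes\epsilon(g+2)/2}\bigr),
\]
and on $\cT_g$ set $\beta=\frac{g+1}{\epsilon}\alpha-\lambda$. We recall the results of \cite{BV}, in the form given in \cite[Section~4]{CL}. The stack $\cT_g$ is open in a stack $\widehat{\cT}_g$, which is the quotient by a group $\Gamma_g$ of a vector bundle over an open subset of an affine space, with complement of codimension at least $2$. The group $\pic\widehat{\cT}_g$ is the character group of $\Gamma_g$, and has a basis restricting to $\alpha$, $\beta$. The complement of $\cT_g$ is an irreducible divisor of class $N\alpha-9\beta$, so
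\begin{equation}\label{eq:BV}
\pic\cT_g=(\ZZ\alpha\oplus\ZZ\beta)/\langle N\alpha-9\beta\rangle.
\end{equation}
Finally $\cT_g\smallsetminus\cH$ is an irreducible divisor of class $3N\alpha-24\beta=3\beta$. Therefore
\[
\pic\cH=(\ZZ/N\ZZ)\alpha\oplus(\ZZ/3\ZZ)\beta .
\]
The units of $\widehat{\cT}_g$ are constant, and the two divisors that we removed have independent classes. So the units of $\cH$ are constant too, and we have an exact sequence
\begin{equation}\label{eq:excision}
0\longrightarrow\bigoplus_D\ZZ D\longrightarrow\pic\Hb\longrightarrow\pic\cH\longrightarrow0.
\end{equation}
In particular each class in $\pic\Hb\otimes\QQ$ has a unique expression \eqref{eq:L}.

\begin{proof}[Proof of Theorem~\ref{thm:admissible} over $\CC$]
The class $\zeta$ is the analogue of the one used in \cite{Co}. The branch divisor of a triple cover is cut out by a section of
\[
(\det\cE)^{\otimes2}\simeq\omega_{P/S}^{\otimes-b/2}\otimes p^*\alpha^{\otimes2/\epsilon}.
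\]
The discriminant of binary forms of degree $b$ is an invariant of degree $2b-2$, so it gives a section of $\alpha^{\otimes N}$ with no zeros on $\cH$. Extend $\alpha$ to a class $\zeta$ on $\Hb$. The divisor of this section gives a relation $N\zeta=\sum n_DD$.

Take an arc $\spec\CC[[y]]\to\Hb$ transversal to $D$ at a general point, and write $j=j(D)$, $m=m(D)$. Contract the component of the target that has $j$ branch points. We get $\PP^1$ over $\CC[[y]]$. By \eqref{eq:local}, $j$ of the branch sections meet pairwise with multiplicity $m$, and there are no other intersections. The normalization of this surface in the generic cover is a flat triple cover, unramified at the generic point of the closed fiber. It defines a second extension of $\alpha$ over the arc, for which the discriminant vanishes to order $mj(j-1)$. Two extensions differ by a power of $y$, so $n_D\equiv mj(j-1)\pmod N$. After adding boundary divisors to $\zeta$ we obtain the second relation of the theorem.

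Now extend $\beta$ by $\bar\beta=\frac{g+1}{\epsilon}\zeta-\lambda$. From the relation just proved and \eqref{eq:lambda} we get, rationally,
\[
\bar\beta=\sum_D m\Bigl(\frac{j(j-2)}8+\kappa_m\Bigr)D,\qquad \kappa_1=0,\quad \kappa_2=\frac18,\quad \kappa_3=\frac29 .
\]
The number multiplying $D$ is an integer if $m=1$ or $2$, and lies in $\frac23+\ZZ$ if $m=3$. By \eqref{eq:excision} the class $3\bar\beta$ is an integral combination of boundary divisors, so three times this equality holds in $\pic\Hb$. Adding suitable boundary divisors to $-\bar\beta$ we obtain a class $\theta$ satisfying the first relation.

The classes $\zeta$ and $\theta$ restrict to $\alpha$ and $-\beta$, so by \eqref{eq:excision} we have a presentation. Use the first relation to eliminate $Z_2$. In the second one all the multiplicities are then even, and that of $U_2$ is $2$. This gives the structure of the group.
\end{proof}

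\begin{lemma}\label{lem:sign}
Let $\sigma\in\pic\Hb$ be associated with the $S_b$-torsor $\Hb^{\mathrm{ord}}\to\Hb$ and the sign character. Over any $k$, the class $\sigma$ does not come from $\cN_{3,g}$. In particular it has order $2$.
\end{lemma}

\begin{proof}
We may assume $k$ algebraically closed. Take a general point of $U_2$. Over the component of the target with two branch points, the cover is the disjoint union of a line and of the conic $y^2=x^2-1$, with the node at $x=\infty$. The involution $(x,y)\mapsto(-x,-y)$ fixes the points over $\infty$, so it extends by the identity to an automorphism of the whole cover. It acts trivially on the stable model, hence on the fiber of any line bundle from $\cN_{3,g}$. But it exchanges two branch points, so it acts by $-1$ on the fiber of $\sigma$.
\end{proof}

The next result completes the proof of Theorem~\ref{thm:admissible}. Set $R=\ZZ[1/6]$.

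\begin{proposition}\label{prop:field}
The restriction $\pic\Hb_R\to\pic\Hb_k$ is an isomorphism for every $k$. The only numerically trivial classes on $\Hb_k$ are $0$ and $\sigma$. If a class has degree $0$ on all contracted curves over $\bar k$, then so does the corresponding class over $\CC$.
\end{proposition}

\begin{proof}
The boundary divisors over $\CC$ are distinguished by Galois invariant data, so they are defined over $\QQ$. The stack $\Hb_R$ and the normalizations of its boundary divisors are smooth and proper over $R$. Hence all their fibers are geometrically irreducible, and every boundary divisor of $\Hb_k$ comes from $\Hb_R$. By \cite[Section~7]{BV}, every line bundle on $\cH_k$ is associated with a character of $\Gamma_g$. These characters are defined over $R$, and so is the $\Gamma_g$-torsor, which parametrizes trivializations of $P$ and of the terms of the canonical resolution of $\cE$. So the restriction is surjective.

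It is injective for $k=\CC$, because the closed fibers of $\Hb_R$ are integral principal divisors and $\Hb_\QQ$ is proper and geometrically integral.

Any curve over $\CC$ specializes to an effective $1$-cycle over $\bar k$, on which classes from $\Hb_R$ have the same degrees. Using an ample class from $\Mb_g$, we see that contracted curves specialize to sums of contracted curves. This proves the last statement. It also shows that a class which is numerically trivial over $k$ is so over $\CC$. Since $\pic\Hb_\CC$ is finitely generated, such a class is torsion, so it is $0$ or $\sigma$. Injectivity now follows from Lemma~\ref{lem:sign}.
\end{proof}

\section{Detecting contracted curves}\label{sec:contracted}

We return to arbitrary $d\geq3$.

\begin{definition}
A divisor $L$ as in \eqref{eq:L} is \emph{$\pi$-trivial} if it has degree $0$ on all contracted curves. It is \emph{strongly $\pi$-trivial} if it also has degree $0$ on all complete curves contained in $E$.
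\end{definition}

\subsection{The four-term relation}
Cut a factorization into non-empty words $A_1A_2A_3A_4$. The braid group on three strands acts on $(A_1,A_2,A_3)$ by the moves $(A,A')\mapsto(\tau A'\tau^{-1},A)$, where $\tau$ is the product of $A$ and acts on each letter of $A'$. The word $A_4$ stays fixed. Let $O$ be the orbit of our factorization under the \emph{pure} braid group. For $1\leq i<j\leq3$, let $\bar a_{ij}$ be the mean over $O$ of $a(A_iA_j)$; for $\bar a_{13}$ we first bring the third word to the second place by a move. If the products of the $A_i$ are trivial, or if all letters of $A_1A_2A_3$ commute, $O$ has one element.

\begin{proposition}\label{prop:four}
Let $L$ be $\pi$-trivial. The relation
\begin{equation}\label{eq:four}
\bar a_{12}+\bar a_{13}+\bar a_{23}=a(A_1)+a(A_2)+a(A_3)+a(A_4)
\end{equation}
holds in each of the following cases.
\begin{enumeratea}
\item All the $A_i$ have product $1$, and no sheet is moved by letters from all four words.
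\item $A_2=p$ and $A_3=q$ are single letters, and either they belong to different orbits of $A_1pq$, or some sheet moved by $p$ or $q$ is fixed by every letter of $A_1$.
\item $L$ is strongly $\pi$-trivial, and some $A_i$ contains two consecutive equal letters moving a sheet that is fixed by all the other letters of the factorization.
\end{enumeratea}
\end{proposition}

\begin{proof}
Choose disjoint disks $D_1,\dots,D_4$ in the sphere around the branch points of the four words. Pinch the boundaries of those that contain at least two points. In case (c) pinch also a loop around the two distinguished branch points, unless this has already been done. Keeping the tails fixed and varying the cross ratio on the central component, we obtain a curve $F\simeq\overline{M}_{0,4}$ in $\overline{M}_{0,b}$.

The curve $F$ lies in the boundary divisors $B_i$ given by the pinched $\partial D_i$, and in the divisor $B'$ given by the extra loop, if there is one. It meets three more boundary divisors $B_{12}$, $B_{13}$, $B_{23}$. We have (see \cite{GKM})
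\[
B_{ij}\cdot F=1,\qquad B_i\cdot F=-1,\qquad B'\cdot F=0 .
\]

Let $V$ be a tubular neighborhood of $F$. Let $\widetilde V$ be the connected component of its inverse image in the moduli space of $\Hb^{\mathrm{ord}}_{d,g}$ that contains our cover, and $\widetilde F\subseteq\widetilde V$ the inverse image of $F$. The monodromy of $V\cap M_{0,b}$ is generated by the pure braids of $D_1,D_2,D_3$ and by the twists along the pinched loops. These twists do not change the boundary divisors considered below. So means over the general fiber of $\widetilde V\to V$ equal means over $O$.

By \eqref{eq:local}, near any point of $\widetilde V$ the divisor $L$ is the pullback of $\sum a_\nu\operatorname{div}(z_\nu)$, where $a_\nu$ is the coefficient of the boundary divisor given by the $\nu$-th node. Summing over the sheets of the finite map $\widetilde V\to V$, we find that the norm of $L$ is
\[
\deg(\widetilde V/V)\Bigl(\sum\bar a_{ij}B_{ij}+\sum a(A_i)B_i+cB'\Bigr)
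\]
for some $c$. The degree of the norm on $F$ is the degree of $L$ on a cycle supported on $\widetilde F$. Hence \eqref{eq:four} holds as soon as $L$ has degree $0$ on the components of $\widetilde F$.

In case (c) these components map into $E$. In the other two cases we show that they are contracted. The covers of the tails are constant. So it is enough to check that each component of the source over the central line is rational, and has at most three nodes after we delete the components that map isomorphically onto a tail.

In case (a) there are $d$ copies of the central line, each with four nodes. At least one of the four attaches an isomorphic copy of a tail.

In case (b), look at the inverse image of the annulus between $\partial D_1$ and $\partial D_4$. A component with at most one ramification point is an annulus or a pair of pants. If a component contains both ramification points, then it has Euler characteristic $-2$ and contains a sheet fixed by all letters of $A_1$. Its degree is at least $2$, so it has at least two boundary circles over $\partial D_1$, and at least one over $\partial D_4$. Thus it is a sphere with four holes, one of which is filled by a disk mapping isomorphically onto $D_1$.
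\end{proof}

\begin{lemma}\label{lem:reduce}
Let $L$ be $\pi$-trivial, and let $AB$ be a factorization in which $A$ has at least three letters, not all equal. Then $a(A|B)$ is a linear combination of coefficients $a(A'|A''B)$, where $A'A''$ is equivalent to $A$ and $A''$ is not empty.
\end{lemma}

\begin{proof}
We may assume $B$ non-empty. By \eqref{eq:four} with $A_4=B$, it is enough to make $A$ equivalent to a word $A_1pq$ as in Proposition~\ref{prop:four}(b). If $A$ has two orbits of size greater than $1$, take $p$ in one and $q$ in another.

Otherwise all letters belong to one orbit $\Omega$, of size at least $3$. Let $\tau$ be the product of $A$, and $j$ its length. If $\tau$ moves a sheet $h$, choose a transposition $q$ such that $\tau q$ fixes $h$. Then $\tau q$ has as many cycles on $\Omega\smallsetminus\{h\}$ as $\tau$ has on $\Omega$. By Theorem~\ref{thm:words}(b) it is the product of a word $A_1p$ of length $j-1$, supported and transitive on $\Omega\smallsetminus\{h\}$. If $\tau=1$, take $p=q=(h\,h')$ with $h,h'\in\Omega$, and take $A_1$ of length $j-2$ and product $1$, supported and transitive on $\Omega\smallsetminus\{h\}$. In both cases $A_1pq$ is equivalent to $A$, by Theorem~\ref{thm:words}(a).
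\end{proof}

\begin{lemma}\label{lem:three}
If $L$ is $\pi$-trivial, then
\[
a\bigl((12)(12)(23)\,|\,B\bigr)=\tfrac34\,a\bigl((12)(12)\,|\,(23)B\bigr)+\tfrac94\,t .
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:four}(b) to $(12),(12),(23),B$. There are eight words equivalent to $(12)(12)(23)$. They form one orbit under pure braids, since the stabilizer contains the first elementary braid and the cube of the second, and so surjects onto $S_3$. Hence the three means $\bar a_{ij}$ are equal. Six of the words begin with two different letters, and contribute $t$. The other two are $(12)(12)(23)$ and $(13)(13)(23)$. They contribute equally, because $2$ and $3$ lie in the same orbit of $(23)B$.
\end{proof}

\subsection{Factorizations attached to graphs}
Let $G$ be a connected graph without loops on the set of sheets, with $b/2=g+d-1$ edges; multiple edges are allowed. Writing each edge twice, as a transposition, we obtain a factorization. A set $S$ of edges gives a subword with product $1$, hence a coefficient $a(S)$, which does not depend on the order of the edges. It equals the coefficient of the complement of $S$. If an edge $e$ is not a bridge, then $a(e)=u$. If it is a bridge, then $a(e)=w(d_1,g_1)$, where $d_1$ and $g_1$ are the number of vertices and the first Betti number of one side. For distinct edges set
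\[
\phi(e,f)=a(e)+a(f)-a(\{e,f\}).
\]
A \emph{leaf} is an edge with an endpoint of valence $1$.

\begin{lemma}\label{lem:pairs}
Let $L$ be $\pi$-trivial.
\begin{enumeratea}
\item If $e$ and $f$ are disjoint, then $\phi(e,f)=-4s$.
\item Suppose that they share exactly one vertex, say $e=(12)$ and $f=(23)$. Let $a'(f)$ be the coefficient of $f$ in the graph in which $e$ is replaced by $(13)$. Then
\[
\phi(e,f)=\tfrac12\bigl(a(e)+a(f)-a'(f)-9t\bigr).
\]
\item If they are parallel, $G$ has a leaf, and $L$ is strongly $\pi$-trivial, then $\phi(e,f)=-4u$.
\end{enumeratea}
\end{lemma}

\begin{proof}
We list the first three words to which \eqref{eq:four} is applied. We use Proposition~\ref{prop:four}(b) in the first two parts, and Proposition~\ref{prop:four}(c) in the third.

(a) From $(12),(12),(34)$ we get $a((12)^2(34))=a(e)+2s$. Then $(12)^2,(34),(34)$ gives $a(\{e,f\})=2(a(e)+2s)+a(f)-a(e)$.

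(b) For $(12)^2,(23),(23)$ the orbit $O$ has two elements, whose first words are $(12)^2$ and $(13)^2$. By Lemma~\ref{lem:three},
\[
a(\{e,f\})=2\bigl(\tfrac34a(e)+\tfrac94t\bigr)+\tfrac12\bigl(a(f)+a'(f)\bigr)-a(e).
\]

(c) From $(12),(12),(12)$ we get $a((12)^3)=3u$. Then $(12)^2,(12),(12)$ gives $a(\{e,f\})=6u$.
\end{proof}

\section{Line bundles on the trigonal locus}\label{sec:trig}

In this section $d=3$ and $g\geq4$, so that $b\geq12$.

\begin{proposition}\label{prop:rational}
The classes $\lambda,\delta_0,\dots,\delta_{\half}$ form a basis of the space of $\pi$-trivial classes in $\pic\Hb_{3,g}\otimes\QQ$.
\end{proposition}

\begin{proof}
At $Z_2$ the class $\lambda$ has coefficient $\frac{b-10}{36(b-1)}\neq0$, and all the $\delta_i$ have coefficient $0$. At $U_2$ the coefficient of $\delta_0$ is $2$, and that of the other $\delta_i$ is $0$. For $1\leq i\leq\half$, the coefficient at $W_{2i+2}$ is $1$ for $\delta_i$ and $0$ for the other boundary classes. So our classes are independent, and it remains to show that a $\pi$-trivial $L$ vanishes if
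\[
t=u_2=0\quad\text{and}\quad w_j=0\ \text{ for }4\leq j\leq b-4 .
\]

Lemma~\ref{lem:pairs}(b), for a graph that remains connected when $e$ and $f$ are removed, gives $x_4=\frac32u_2+\frac92t=0$. Apply Proposition~\ref{prop:four}(a) to $(12)^i,(13)^j,(23)^l,B$, where $i,j,l$ are positive and even and $B$ generates $S_3$. We get
\[
x_{i+j}+x_{i+l}+x_{j+l}=u_i+u_j+u_l+x_{i+j+l}\qquad(i+j+l\leq b-4).
\]
The triple $(2,2,2)$ gives $x_6=0$. The triples $(i,2,2)$ and $(i,4,2)$ then give
\begin{align*}
u_i&=2x_{i+2}-x_{i+4}&&(2\leq i\leq b-8),\\
-u_4&=x_{i+2}-2x_{i+4}+x_{i+6}&&(2\leq i\leq b-10).
\end{align*}
Thus $x_j$ is a polynomial of degree at most $2$ in $j$. It vanishes at $4$, $6$ and $b-4$, since $x_{b-4}=x_4$. So all $x_j$ vanish, and $u_i=0$ for even $i\leq b-8$.

Next apply Proposition~\ref{prop:four}(a) to $(12)^i,(13)^2,(23)^2,(12)^{b-4-i}$. This gives
\[
2x_{i+2}+u_{b-4}=u_i+2u_2+u_{b-4-i}.
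\]
For $i=4$ we obtain $u_{b-4}=0$, and then for $i=2$ we obtain $u_{b-6}=0$. So $u_j=0$ for all even $j$.

Finally apply Proposition~\ref{prop:four}(b) to $(13)^i,(12),(12),(12)^{b-i-2}$, with $i$ even and $2\leq i\leq b-4$. The two elements of $O$ are conjugate, and the relation is
\[
2u_{b-i-1}+u_2=w_i+u_{b-i-2}.
\]
Hence $u_j=0$ for odd $j\leq b-5$, and $u_{b-3}=\frac12w_2$. On the other hand, Lemma~\ref{lem:three} with $B=(23)^{b-3}$ gives $u_{b-3}=\frac34w_2$. So $w_2=u_{b-3}=0$.

We have shown that $a(A|B)=0$ if $A$ has length $2$, or if all its letters are equal. By Lemma~\ref{lem:reduce} and induction on the length of $A$, all coefficients vanish.
\end{proof}

By Proposition~\ref{prop:normalization}, the following contains Theorem~\ref{thm:trigonal}.

\begin{theorem}\label{thm:N3}
For $g\geq4$, the group $\pic\cN_{3,g}$ over $k$ is freely generated by $\lambda,\delta_0,\dots,\delta_{\half}$.
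\end{theorem}

\begin{proof}
Let $L\in\pic\Hb_{3,g}$ come from $\cN_{3,g}$. By Propositions \ref{prop:field} and \ref{prop:rational} we have $L=c\lambda+\sum c_i\delta_i$ rationally, for unique $c,c_i\in\QQ$. We claim that these are integers. Consider the linear forms
\[
x_4-u_4,\qquad u_4-6u_2,\qquad w_j-\tbinom j2u_2\quad(j\leq b/2).
\]
They involve only divisors with $m=1$, and they vanish on $\theta$ and $\zeta$. By Theorem~\ref{thm:admissible} they take integral values on $\pic\Hb_{3,g}$.

The coefficients of $\delta_0$ at $X_4$, $U_4$, $U_2$ are $3$, $2$, $2$, and those of the other $\delta_i$ are $0$. Using \eqref{eq:lambda}, the values of the first two forms on $L$ are $c_0$ and $-c-10c_0$. So $c$ and $c_0$ are integers. The third form, for $j=2i+2$, takes the value $c_i$ on $L-c\lambda-c_0\delta_0$. This proves the claim.

The class $L-c\lambda-\sum c_i\delta_i$ is therefore torsion, and comes from $\cN_{3,g}$. It vanishes by Theorem~\ref{thm:admissible} and Lemma~\ref{lem:sign}. Since $\rho^*$ is injective, we are done.
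\end{proof}

\begin{remark}
For $g\geq5$ the normalization of $\Tb_g$ is not $\QQ$-factorial; this explains the difference with \cite[Proposition~12.1]{St}, which concerns Weil divisors. Indeed, a general cover in $U_4$ is determined up to finitely many choices by its stable model, so the image of $U_4$ is a divisor. It contains the image of neither $Z_2$ nor $U_2$. No positive multiple of it is Cartier, because a combination of $\lambda$ and the $\delta_i$ with $t=u_2=0$ has $u_4=0$.
\end{remark}

\section{Adding a sheet and $\pic\cN_{d,g}$}\label{sec:gonal}

From now on $d\geq4$ and $g\geq4$. We will use the following result.

\begin{theorem}[{\cite[Theorem~A]{DP} for $d\leq5$; \cite{LL} for $g\gg d$; \cite[Theorem~1.1]{We} in general}]\label{thm:rank}
We have $\pic\cH_{d,g}\otimes\QQ=0$. Equivalently, every line bundle on $\Hb_{d,g}$ is rationally of the form \eqref{eq:L}.
\end{theorem}

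\subsection{Two properties of $\cN_{d,g}$}

\begin{lemma}\label{lem:map}
There is a finite morphism $\cN_{d-1,g}\to\cN_{d,g}$ over $\Mb_g$ whose image contains $\rho(E)$.
\end{lemma}

\begin{proof}
Let $\cC\to\cH_{d-1,g}$ parametrize covers $f\colon C\to P$ with a point $x\in C$ in an unramified fiber. Attach to $P$, at $f(x)$, a line with two branch points. Over this line, join $x$ to a new copy of $P$ by a double cover, and attach trivial covers at the other points of the fiber. This defines a morphism $\cC\to\Hb_{d,g}$ over $\Mb_g$, which dominates $E$.

The morphism $\cC\to\cH_{d-1,g}$ is smooth with geometrically connected fibers, and $\Hb_{d-1,g}$ is normal. So the integral closure of $\cO_{\Mb_g}$ in the direct image of $\cO_\cC$ is $\pi_*\cO_{\Hb_{d-1,g}}$. Since $\cN_{d,g}$ is finite over $\Mb_g$, the composite $\cC\to\cN_{d,g}$ factors through $\cN_{d-1,g}$.
\end{proof}

\begin{lemma}\label{lem:torsion}
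The group $\pic\cN_{d,g}$ is torsion-free.
\end{lemma}

\begin{proof}
A torsion line bundle comes from a $\mu_n$-torsor on $\cN_{d,g}$. Since $\rho^*$ is injective and $\Hb_{d,g}$ is normal, it is enough to show that the torsor is trivial on $\cH_{d,g}$. Let $H'$ be the space of simple covers of $\PP^1$ unramified over $\infty$, with a numbering of that fiber. The morphism $H'\to\cH_{d,g}$ is smooth and surjective. Its fibers are connected, because the monodromy group of each cover is $S_d$. So we may check triviality on $H'$.

The fundamental group of $H'$ is the stabilizer of a factorization, which is generated by powers of half-twists (Theorem~\ref{thm:words}(c)). Let $p$ and $q$ be the monodromies at the ends of an arc, and $m$ the order of $pq$. A power of the half-twist along the arc lies in the stabilizer exactly when the exponent is a multiple of $m$. Up to conjugation, the $m$-th power is obtained by letting $z$ go around $0$ in a family of covers of the $x$-line. This family is constant away from the arc, and near the arc its ramified part is
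\[
y^2=x^2-z,\qquad \{y^2=x-z\}\sqcup\{y^2=x+z\},\qquad x=y^3-3zy
\]
for $m=1,2,3$ respectively. In each case the source is at worst nodal at $z=0$, so the map from the punctured disk to $\Mb_g$ extends to the disk. Since $\cN_{d,g}\to\Mb_g$ is finite and representable, the map to $\cN_{d,g}$ extends too. Hence the torsor has trivial monodromy along all the generators.
\end{proof}

\subsection{Strongly $\pi$-trivial divisors}

\begin{proposition}\label{prop:strong}
If $L$ is strongly $\pi$-trivial, then all its coefficients vanish.
\end{proposition}

\begin{proof}
\emph{Step 1: a summation formula.} Let $G$ be a graph with a leaf, and $e$ an edge. For a set $S$ of edges not containing $e$, put $\psi(S)=a(e)+a(S)-a(S\cup\{e\})$. Let $S$ and $S'$ be two such sets, disjoint and non-empty. Proposition~\ref{prop:four}(c), applied to $e$, $S$, $S'$ and the remaining edges, says that $\psi(S\cup S')=\psi(S)+\psi(S')$. If no edges remain, this holds because complementary sets have equal coefficients. So $\psi$ is additive. Evaluating it on the complement of $e$ we get
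\begin{equation}\label{eq:sum}
2a(e)=\sum_{f\neq e}\phi(e,f).
\end{equation}

\emph{Step 2: $s=t=u=w(1,0)=0$.} Set $n=d-3\geq1$ and $w=w(1,0)$. For $r=2,3$, consider the graph with $r$ edges $(12)$, $g+2-r$ edges $(23)$, and $n$ leaves attached at the vertex $3$. For $e=(12)$, formula \eqref{eq:sum} and Lemma~\ref{lem:pairs} give
\[
2u=-4(r-1)u+(g+2-r)\frac{u-9t}2-4ns .
\]
Comparing the two values of $r$ we find $t=u$, and then
\begin{equation}\label{eq:us}
(2g+3)u=-2ns .
\end{equation}

Now move one leaf $\ell$ to the vertex $1$. In the sum for $e=(12)$ only the term $\phi(e,\ell)$ is affected, so it must keep its value $-4s$. By Lemma~\ref{lem:pairs}(b) this means that $w-9t=-8s$. In the new graph we thus have $\phi(\ell,f)=-4s$ for all the $g+n+1$ other edges $f$. Formula \eqref{eq:sum} for $\ell$ gives $w=-2(g+n+1)s$. Therefore $9u=w+8s=-2(g+n-3)s$. Together with \eqref{eq:us} this yields
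\[
0=\bigl((2g+3)(g+n-3)-9n\bigr)s=(g-3)(b-1)s .
\]
So $s=0$, and then $u=t=w=0$.

\emph{Step 3: if $d\geq5$, then $w(d_1,g_1)=0$.} We may assume $d_1,d_2\geq2$. Take four vertices $1',1,2,2'$. Join $1$ and $2$ by one edge $e$. For $i=1,2$, join $i$ and $i'$ by $g_i+1$ edges, and attach $d_i-2$ leaves at $i'$. This graph has a leaf, and $a(e)=w(d_1,g_1)$.

Let $f$ join $i$ and $i'$. In the notation of Lemma~\ref{lem:pairs}(b), if $g_i>0$ we have $a(f)=a'(f)=u=0$. If $g_i=0$, then $a(f)=w(d_i-1,0)$ and $a'(f)=w(1,0)$; by induction on $d_i$ we may assume that these vanish. All the other edges are disjoint from $e$. So \eqref{eq:sum} reads $2a(e)=\frac{g+2}2a(e)$, and $a(e)=0$.

\emph{Step 4: $a(A|B)=0$ if $B$ has an orbit $\Omega$ of size at least $3$.} We use induction on the length $j$ of $A$. The case $j=2$ is covered by Steps 2 and 3. Let $j\geq3$. If the letters of $A$ are not all equal, we apply Lemma~\ref{lem:reduce}.

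Suppose that $A=(12)^j$, and choose $h\in\Omega\smallsetminus\{1,2\}$. The product of $B$ fixes $h$. By Theorem~\ref{thm:words}(a) and (b), $B$ is equivalent to a word that ends with $(h\,h')(h\,h')$ and has no other letter moving $h$. Proposition~\ref{prop:four}(c), applied to $(12)^{j-2},(12),(12),B$, expresses $a(A|B)$ through coefficients that vanish by induction.

\emph{Step 5: conclusion.} Suppose that $A=(12)^j$ and that all orbits of $B$ have size at most $2$. Since $AB$ has a single orbit, $d=4$, and we may assume that the orbits of $B$ are $\{1,3\}$ and $\{2,4\}$. The product of $B$ is a power of $(12)$ preserving them, so it is $1$, and $B$ has at least four letters. By Lemma~\ref{lem:reduce}, $a(B|A)$ is a combination of coefficients $a(B'|B''A)$ with $B''$ non-empty. These vanish by Step 4.

Thus $a(A|B)=0$ whenever $A$ has length $2$ or all its letters are equal. Lemma~\ref{lem:reduce} and induction on the length of $A$ finish the proof.
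\end{proof}

\subsection{Proofs of the remaining statements}
In view of Proposition~\ref{prop:normalization} and of \cite{AC87}, the following contains Theorem~\ref{thm:gonal}.

\begin{theorem}
For all $d\geq3$ and $g\geq4$, the group $\pic\cN_{d,g}$ is freely generated by $\lambda,\delta_0,\dots,\delta_{\half}$.
\end{theorem}

\begin{proof}
We use induction on $d$, starting from Theorem~\ref{thm:N3}. It is enough to show that the pullback $\pic\cN_{d,g}\to\pic\cN_{d-1,g}$ along the morphism of Lemma~\ref{lem:map} is injective. Let $M$ be in the kernel. Then $\rho^*M$ has degree $0$ on the contracted curves and on the curves in $E$. By Theorem~\ref{thm:rank} it is rationally equal to a strongly $\pi$-trivial divisor, so it is torsion by Proposition~\ref{prop:strong}. Hence $M$ is torsion, and it is trivial by Lemma~\ref{lem:torsion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closure}]
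By Theorems \ref{thm:trigonal} and \ref{thm:gonal}, $\pic X$ is the direct sum of the free group on $\lambda$ and the $\delta_i$ and of the kernel of the pullback to the normalization. The elements of the kernel are numerically trivial. Conversely, $X$ contains $\Tb_g$. So a numerically trivial combination of $\lambda$ and the $\delta_i$ is torsion on $\Hb_{3,g}$ by Proposition~\ref{prop:field}, and is zero by Proposition~\ref{prop:rational}. This proves (a).

The stack $\cT_g$ is smooth, so it is open in the normalization of $\Tb_g$, and the $\delta_i$ vanish on it. Hence the image of $\pic\Tb_g$ in $\pic\cT_g$ is generated by $\lambda$. The presentation \eqref{eq:BV} holds over $k$, because it is computed in \cite{BV} inside the character group of $\Gamma_g$, which does not depend on the field. Modulo $\lambda$ we have $\beta=\frac{g+1}\epsilon\alpha$, so the cokernel is cyclic of order $9(g+1)/\epsilon-N=(g-3)/\epsilon$. Since $\pic\cT_g$ is infinite, $\lambda$ has infinite order, and the image contains no nonzero torsion class.
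\end{proof}

\end{document}
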